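\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\KK}{\mathbf{K}_2}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\comm}{\operatorname{comm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSpin}{\operatorname{GSpin}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A direct proof that Levi subgroups decompose\\ in BD-covers of classical groups}
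\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
W.-W.~Li proved that in a Brylinski--Deligne cover of a symplectic or special orthogonal group, other than the split $\SO(4)$, every Levi subgroup is decomposed in the sense of Heiermann and Wu. We give a short proof that uses neither the classification of central $\KK$-extensions nor any root data. The commutator of $\Gm$ with a connected group centralizing it is a symbol $\{t, \chi\}$ for a character $\chi$, and the classical group of the complement of a hyperbolic plane has no nontrivial character outside the excluded case.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 19C09, 11F70 \\
\textbf{Keywords} & BD-cover, Levi subgroup, tame symbol
\end{tabular}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
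Let $G$ be a symplectic or special orthogonal group over a local field $F$, and let $\tilde{G}$ be a topological central extension of $G(F)$ by a finite cyclic group. A Levi subgroup of $G$ is a direct product
\[ M = \GL_{d_1} \times \cdots \times \GL_{d_r} \times G^\flat, \]
with $G^\flat$ again symplectic or special orthogonal. Its preimage $\tilde{M} \subset \tilde{G}$ is called \emph{decomposed} if it is obtained from the product of the preimages of the factors by identifying their central cyclic subgroups. Under this hypothesis, for $p$-adic $F$, Heiermann and Wu \cite{HW25} describe the intertwining algebras of $\tilde{G}$ in terms of affine Hecke algebras.

Li \cite{Li25} verified the hypothesis for all BD-covers, that is, the covers coming from the central $\KK$-extensions of Brylinski and Deligne \cite{BD01}, provided $G$ is not the split $\SO(4)$. His argument rests on their classification of $\KK$-extensions by triples $(Q, \mathcal{D}, \varphi)$ \cite[Theorem 7.2]{BD01}, together with its compatibility with Baer sums and with pull-backs. The triple attached to $M$ is then split by comparing the Weyl-invariant quadratic form $Q$ with the Killing and trace forms. The conclusion, however, says only that certain commutators vanish.

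\textbf{Question}. Can these commutators be computed without classifying the extensions?

\subsection{Main results and strategy}
We answer the question affirmatively. Let $F$ be any field with $\mathrm{char}(F) \neq 2$, and let $G$ be a symplectic or special orthogonal $F$-group other than the split $\SO(4)$. We prove the following.
\begin{itemize}
\item The restriction of a central $\KK$-extension of $G$ to a Levi subgroup is the external Baer sum of its restrictions to the factors (Theorem \ref{thm:main}).
\item If $F$ is local, all Levi subgroups of all BD-covers of $G(F)$ are decomposed (Corollary \ref{cor:main}).
\end{itemize}
These statements are due to Li. They comprise \cite[Theorem 4.2, Corollary 4.6]{Li25} and the non-split $\SO(4)$, which is treated separately in \cite[Proposition 6.3]{Li25}. We do not revisit his complements on non-Levi subgroups or on unitary, full orthogonal and $\GSpin$ groups.

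Here is the argument in outline. The subgroup $\mathrm{diag}(t, 1, \ldots, 1)$ of $\GL_{d_i}$ moves only one hyperbolic plane $P$, so it centralizes the whole classical group $G(P^\perp)$. That group contains all the other factors of $M$. The commutator on $\Gm \times G(P^\perp)$ is determined by its residue at $t = 0$, which is a character of $G(P^\perp)$, and this character has to be trivial. Since $\mathrm{diag}(t, 1, \ldots, 1)$ fills the abelianization of $\GL_{d_i}$, the theorem follows.

From $K$-theory we take two classical exact sequences, due to Quillen and Milnor. Neither involves an algebraic group, and both belong to the background on which the classification itself is built. No result of \cite{Li25} is used in the proofs, and \cite{BD01} is needed only for the definition of BD-covers.

The ingredients have precedents. The reduction to commutators is the same as in \cite[Proposition 2.4]{Li25}. Lemma \ref{lem:residue} is a special case of the known $K$-cohomology of $\Gm \times X$, which goes back to Sherman \cite{Sh79} and is the basis of the study of split tori in \cite[\S 3]{BD01}; we include a proof. Proposition \ref{prop:character} is modelled on the commutator formula for split tori \cite[Corollary 3.14]{BD01}, and is close in spirit to Merkurjev's invariants of algebraic groups \cite{Me99}. The simplification comes from applying it to $G(P^\perp)$ in place of a torus. This avoids Weyl groups and Galois descent, and treats split and non-split groups alike.

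\subsection{Layout}
Commutators and external Baer sums are recalled in \S\ref{sec:cext}. The residue computation occupies \S\ref{sec:K2}. The main results are proved in \S\ref{sec:classical}.

\subsection{Notation and conventions}
Throughout, $F$ is a field with $\mathrm{char}(F) \neq 2$. A variety is an integral separated $F$-scheme $X$ of finite type, and $F(X)$ is its function field. A character of an $F$-group is a homomorphism to $\Gm$ defined over $F$. The coordinate on $\Gm$ is denoted by $t$.

We write $\KK$ for the Zariski sheaf associated with Quillen's $K_2$, and use additive notation for it. Units $f, g$ on $X$ have a Steinberg symbol $\{f, g\} \in \KK(X)$, which is bimultiplicative and compatible with pull-back. For a field $L$, the symbols generate $K_2(L)$.

A morphism of sheaves $c: X \to \KK$ on the big Zariski site of $\Spec F$ is the same as an element $c \in \KK(X)$. For a field extension $L|F$ and $x \in X(L)$, pulling back along $x$ gives a value $c(x) \in K_2(L)$. Identities between such morphisms are inherited by their values.

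\section{Central extensions and commutators}\label{sec:cext}
We consider central extensions $A \to \mathcal{E} \to H$ in two settings: sheaves of groups on the big Zariski site, and locally compact groups with $A$ finite. In the second, $\mathcal{E} \to H$ is a covering map.

Let $H', H'' \subset H$ be subgroups that centralize each other. For $x$ in $H'$ and $y$ in $H''$, choose lifts $\tilde{x}, \tilde{y}$ to $\mathcal{E}$ (locally, in the case of sheaves). The element $\tilde{x} \tilde{y} \tilde{x}^{-1} \tilde{y}^{-1}$ belongs to $A$ and depends only on $x$ and $y$. This defines
\[ \comm: H' \times H'' \to A. \]
Because $A$ is central, $\comm$ is \emph{bimultiplicative}, meaning a homomorphism in each variable.

\begin{definition}
Suppose $H = H_1 \times \cdots \times H_k$. Let $\mathcal{E}_i \subset \mathcal{E}$ be the preimage of $H_i$, and let $Z$ be the kernel of the group law $A^k \to A$. The \emph{external Baer sum} of the $\mathcal{E}_i$ is the central extension $(\mathcal{E}_1 \times \cdots \times \mathcal{E}_k)/Z$ of $H$ by $A^k/Z = A$. We call $\mathcal{E}$ \emph{decomposed} if it is isomorphic to this extension.
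\end{definition}

\begin{lemma}\label{lem:Baer}
If $\comm$ is trivial on $H_i \times H_j$ for all $i < j$, then $\mathcal{E}$ is decomposed.
\end{lemma}
\begin{proof}
The $\mathcal{E}_i$ centralize one another, so multiplication $\prod_i \mathcal{E}_i \to \mathcal{E}$ is a homomorphism. It is surjective (as a map of sheaves, in the first setting) with kernel $Z$. In the topological setting, the resulting bijection is a continuous map between covering spaces of $H$, hence a homeomorphism.
\end{proof}

\section{Residues and characters}\label{sec:K2}
For a discrete valuation $v$ of a field $L$, with residue field $\kappa$, the tame symbol is the homomorphism $\partial_v: K_2(L) \to \kappa^\times$ given by
\[ \partial_v \{f, g\} = \text{the residue class of } (-1)^{v(f) v(g)} g^{v(f)} f^{-v(g)}. \]
We use the following standard results.
\begin{description}
\item[(Q)] For a smooth variety $X$, the sequence
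\[ 0 \to \KK(X) \to K_2(F(X)) \xrightarrow{(\partial_D)} \bigoplus_{D} F(D)^\times \]
is exact, where $D$ runs over the prime divisors of $X$. See Quillen \cite[\S 7, Proposition 5.8 and Theorem 5.11]{Qu73}, or \cite[Chapter V, \S 6 and \S 9]{We13}.

\item[(M)] For a field $L$, the sequence
\[ 0 \to K_2(L) \to K_2(L(t)) \xrightarrow{(\partial_p)} \bigoplus_{p} (L[t]/(p))^\times \]
is exact, where $p$ runs over the monic irreducible polynomials in $L[t]$. See Milnor \cite[Theorem 2.3]{Mi70}.
\end{description}

\begin{lemma}\label{lem:residue}
Let $X$ be a smooth variety, and let $c \in \KK(\Gm \times X)$ vanish on $\{1\} \times X$. Then $c = \{t, u\}$ for a unique unit $u$ on $X$.
\end{lemma}
\begin{proof}
Put $L = F(X)$ and regard $c$ as an element of $K_2(L(t))$, by (Q). Since $\partial_t \{t, u\} = u$ for $u \in L^\times$, the only candidate is $u := \partial_t(c)$.

Every monic irreducible $p \neq t$ defines a prime divisor of $\Gm \times X$, so $\partial_p(c) = 1$. Thus $c - \{t, u\}$ is killed by every $\partial_p$, including $\partial_t$, and (M) gives
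\[ c = \{t, u\} + a, \qquad a \in K_2(L). \]
Choose a dense open $U \subset X$ on which $u$ is a unit and $a$ is a sum of symbols of units. By (Q) the equality holds in $\KK(\Gm \times U)$, and setting $t = 1$ yields $a = 0$.

Finally, for a prime divisor $D$ of $X$ we have $1 = \partial_{\Gm \times D}(c) = t^{-v_D(u)}$, whence $v_D(u) = 0$. As $X$ is normal, $u$ is a unit on $X$.
\end{proof}

\begin{proposition}\label{prop:character}
Let $H$ be a smooth connected affine $F$-group. Every bimultiplicative morphism $c: \Gm \times H \to \KK$ has the form $c(t, x) = \{t, \chi(x)\}$ for a character $\chi$ of $H$.
\end{proposition}
\begin{proof}
Since $c(1, x) = 0$, Lemma \ref{lem:residue} gives $c = \{t, \chi\}$ for a unit $\chi$ on $H$. Multiplicativity in the second variable reads $\{t, \chi(xy)\} = \{t, \chi(x) \chi(y)\}$ on $\Gm \times H \times H$. Uniqueness in Lemma \ref{lem:residue}, for the smooth variety $H \times H$, gives $\chi(xy) = \chi(x) \chi(y)$.
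\end{proof}

\section{Levi subgroups of classical groups}\label{sec:classical}
Let $W$ be a finite-dimensional $F$-vector space with a non-degenerate symplectic or quadratic form, and let $G(W)$ be its symplectic or special orthogonal group. For a non-degenerate subspace $V \subset W$, we embed $G(V)$ in $G(W)$ by letting it act trivially on $V^\perp$. The Levi subgroups of $G(W)$ are the groups
\begin{equation}\label{eqn:Levi}
M = H_1 \times \cdots \times H_{r+1}, \qquad H_i = \GL(\ell_i) \;\; (i \leq r), \quad H_{r+1} = G(W^\flat),
\end{equation}
attached to orthogonal decompositions $W = \bigoplus_{i=1}^r (\ell_i \oplus \ell_i^*) \oplus W^\flat$, where $\ell_i$ and $\ell_i^*$ are nonzero totally isotropic subspaces in duality. Here $\GL(\ell_i)$ acts contragrediently on $\ell_i^*$ and trivially on the other summands.

\begin{lemma}\label{lem:no-character}
The group $G(V)$ has no nontrivial character, unless $V$ is a hyperbolic quadratic plane.
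\end{lemma}
\begin{proof}
If $V$ is not a quadratic plane, $G(V)$ is semisimple or trivial. If $V$ is an anisotropic quadratic plane, $G(V)$ is a non-split torus of dimension one.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G = G(W)$, where $W$ is not a sum of two hyperbolic quadratic planes. Let $\tilde{\mathcal{G}}$ be a central extension of $G$ by $\KK$, and let $M$ be a Levi subgroup as in \eqref{eqn:Levi}. Then $\comm$ vanishes on $H_i \times H_j$ for all $i < j$. Consequently, the pull-back of $\tilde{\mathcal{G}}$ to $M$ is the external Baer sum of its pull-backs to $H_1, \ldots, H_{r+1}$.
\end{theorem}
\begin{proof}
Fix $i < j$, so that $i \leq r$. Take dual bases $e_1, \ldots, e_d$ of $\ell_i$ and $f_1, \ldots, f_d$ of $\ell_i^*$, and put
\[ P := F e_1 \oplus F f_1, \qquad \lambda(t) := \mathrm{diag}(t, 1, \ldots, 1) \in \GL_d = H_i. \]
As $\lambda(t)$ preserves $P$ and acts trivially on $P^\perp$, it centralizes $G(P^\perp)$. By the hypothesis on $W$, the space $P^\perp$ is not a hyperbolic quadratic plane. Proposition \ref{prop:character} and Lemma \ref{lem:no-character} therefore show that $\comm(\lambda(t), x) = 0$ on $\Gm \times G(P^\perp)$. This holds in particular on $\Gm \times H_j$, because $H_j \subset G(P^\perp)$.

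Now let $L|F$ be a field extension and $x \in H_j(L)$. The homomorphism
\[ \comm(\cdot, x): \GL_d(L) \to K_2(L) \]
kills $\lambda(L^\times)$. It also kills $\SL_d(L)$, which is the commutator subgroup of $\GL_d(L)$ since $L \neq \mathbb{F}_2$. Hence it is zero. Taking $L = F(H_i \times H_j)$, we see that $\comm \in \KK(H_i \times H_j)$ vanishes at the generic point, so it vanishes by (Q). The last assertion follows from Lemma \ref{lem:Baer}.
\end{proof}

Suppose next that $F$ is local. Let $m$ divide the number of roots of unity in $F$, with $m = 1$ if $F = \CC$, and identify $\mu_m(F)$ with $\bmu_m := \mu_m(\CC)$. The group $\tilde{\mathcal{G}}(F)$ is a central extension of $G(F)$ by $K_2(F)$. Its push-out along the Hilbert symbol $K_2(F) \to \bmu_m$, with the topology of \cite[\S 10]{BD01}, is by definition the $m$-fold BD-cover $\tilde{G}$ attached to $\tilde{\mathcal{G}}$.

\begin{corollary}\label{cor:main}
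Let $F$ be local and let $G$ be as in Theorem \ref{thm:main}. For every BD-cover $\tilde{G}$ of $G(F)$ and every Levi subgroup $M \subset G$, the preimage $\tilde{M}$ of $M(F)$ is decomposed.
\end{corollary}
\begin{proof}
The commutator in $\tilde{G}$ of elements of $H_i(F)$ and $H_j(F)$ is the image under the Hilbert symbol of their commutator in $\tilde{\mathcal{G}}(F)$. For $i < j$ it is trivial by Theorem \ref{thm:main}, so Lemma \ref{lem:Baer} applies.
\end{proof}

\begin{remark}
For the split $\SO(4)$ we have $G(P^\perp) \simeq \Gm$. Proposition \ref{prop:character} then says that the commutator between the two factors of the split maximal torus is $(s, t) \mapsto b \{s, t\}$ for some $b \in \Z$. Nonzero values of $b$ occur, so this group must be excluded; see \cite[Proposition 6.1, Remark 6.2]{Li25}.
\end{remark}

\begin{remark}
Some property of $\KK$ has to enter the proof, because Corollary \ref{cor:main} fails for general topological covers. Let $F$ be $p$-adic and let $W$ be quadratic of Witt index at least $2$. Take a non-symmetric bimultiplicative pairing $\beta$ on $F^\times / F^{\times 2}$ with values in $\{\pm 1\}$, and pull it back to $G(F)$ by the spinor norm. In the double cover defined by this cocycle, two $\GL_1$ factors of a Levi subgroup have the nontrivial commutator $(s, t) \mapsto \beta(s, t) \beta(t, s)^{-1}$.
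\end{remark}

\end{document}
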